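# The threshold for the converse of Descartes' rule of signs, over the reals and over valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Tavakolipour proved a Descartes rule for signed valuations: an upper bound on root counts, a parity condition, and attainability of the bound. We ask which of the other root counts allowed by the rule occur. At a corner with $d+1$ consecutive dominant monomials, all allowed counts occur once both are at least $C\sqrt{d\log d}$, and this order is optimal. Both bounds are new already over $\mathbb R$, where the known sufficient condition was linear in $d$. In particular, the proportion of realizable cases in Descartes' rule tends to $1$, which answers a question of Kostov and Shapiro.

## 1. Results

A *pattern* is a map $\sigma:S\to\{\pm1\}$, where $S\subset\mathbb N$ is finite and $t=|S|\ge2$. Let $r$ be the number of maximal runs of consecutive integers in $S$. The pattern is *full* if $r=1$, and *full of degree $d$* if $S=\{0,\dots,d\}$. A polynomial *has pattern $\sigma$* if its support is $S$ and its coefficients have signs $\sigma_k$.

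The *Descartes pair* $(m^+,m^-)$ counts the sign changes in $(\sigma_k)$ and in $((-1)^k\sigma_k)$. A pair $(N^+,N^-)$ is *admissible* if
$$0\le N^\pm\le m^\pm,\qquad N^\pm\equiv m^\pm \pmod 2 .$$
It is *realizable* if some real polynomial with pattern $\sigma$ has exactly $N^+$ positive and $N^-$ negative roots, all simple. Elsewhere, roots are counted with multiplicity.

Let $K$ be a real closed field with a convex, possibly trivial, valuation $\operatorname{val}$ onto a group $\Gamma$. We use the max convention of [AGT]. A *signed tropical polynomial* $P$ assigns a sign and a value $w_k\in\Gamma$ to each of finitely many exponents $k$. A *lift* of $P$ is a polynomial over $K$ with this support and with these signs and valuations of coefficients.

A *corner* is an element $\gamma\in\Gamma$ at which $\max_k(w_k+k\gamma)$ is attained at least twice. The maximizing exponents and their signs form a pattern $\sigma_\gamma$, with parameters $t_\gamma,r_\gamma$. Its Descartes pair consists of the Baker–Lorscheid multiplicities [BL] of the roots $\gamma$ and $\ominus\gamma$ of $P$; see [Gu, AGT]. The *counts of a lift at $\gamma$* are its numbers $N_\gamma^\pm$ of positive and negative roots of valuation $\gamma$.

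### Previous results

Extending work of Gunn [Gu], the main theorem of [AGT] ("Descartes' rule for signed valuations") says two things. The counts of every lift are admissible, and some lift attains the Descartes pair at all corners.

Other counts have been studied over $\mathbb R$, for full patterns. Grabiner [Gr] found an admissible pair that is not realizable. The realizable pairs are classified for $d\le8$; see [AF, FKS] and the recent account [K2]. Let $\tau(d)$ be the largest value of $\min(N^+,N^-)$ over all non-realizable admissible pairs of full patterns of degree $d$. The best bounds I know are the following.

* Forsgård, Kostov and Shapiro [FKS] gave the upper bound $\tau(d)\le\lfloor(d-4)/3\rfloor$. They conjectured that $\tau(d)=0$.
* Kostov [K1] disproved the conjecture by showing $\tau(11)\ge1$. Cheriha, Gati and Kostov [CGK] showed $\tau(9)\ge1$. I know of no earlier example with both entries at least $2$.

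Kostov and Shapiro [KS, §5] ask for the limit, as $d\to\infty$, of the proportion of realizable couples (full pattern of degree $d$, admissible pair).

### New results

**Theorem 1.** There is an absolute constant $C$ such that the following hold for every $K$.

**(a)** Let $P$ be any signed tropical polynomial. At each corner $\gamma$ choose an admissible pair that is either the Descartes pair or satisfies
$$\min(N_\gamma^+,N_\gamma^-)\ge C\sqrt{r_\gamma t_\gamma\log t_\gamma}.$$
Then a single lift of $P$ has the chosen counts at all corners.

**(b)** For every large $d$ there is a full pattern $\sigma$ of degree $d$, with Descartes pair $(p,d-p)$ and $p\sim\frac1{12}\sqrt{d\log d}$, that has the following property. Whenever $\sigma_\gamma$ is a translate of $\sigma$, every lift with $N^-_\gamma=d-p$ has $N^+_\gamma=p$.

**(c)** If all corner patterns of $P$ are full, then a family of pairs is the family of counts of some lift if and only if each pair is realizable for its pattern.

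Part (a) contains the tightness theorem of [AGT]. Part (b) is a constraint that the inequality and the parity condition do not detect. It shows that (a) has the optimal order for full patterns. Some dependence on $r_\gamma$ is necessary in (a), since even polynomials have $N^+_\gamma=N^-_\gamma$. I do not claim that this dependence, or any constant, is optimal.

**Corollary 2.** We have $\tau(d)=\Theta(\sqrt{d\log d})$. The proportion of realizable couples in degree $d$ is $1-O(\sqrt{(\log d)/d})$.

Sections 2–4 work over $\mathbb R$. Section 5 passes to $K$.

## 2. Two lemmas

The first lemma collects standard constructions; compare the concatenation lemmas of [FKS].

**Lemma 3.**

1. If $S'\subset S$ contains $\min S$ and $\max S$, then pairs realizable for $\sigma|_{S'}$ are realizable for $\sigma$.
2. Let $k\in S$ with $\min S<k<\max S$. The sum of pairs realizable for the restrictions of $\sigma$ to $S\cap[0,k]$ and to $S\cap[k,\infty)$ is realizable for $\sigma$.
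3. The Descartes pair is realizable.
4. If $\sigma$ is full, the root counts of any polynomial with pattern $\sigma$ form a realizable pair.

*Proof.* For (1), add the missing terms with small coefficients.

For (2), scale realizing polynomials $g_1,g_2$ so that both have coefficient $\sigma_k$ at $x^k$. Put $f=g_1(x)+\delta^{-k}g_2(\delta x)-\sigma_kx^k$. As $\delta\downarrow0$, we have $f\to g_1$ and $\delta^kf(x/\delta)\to g_2$. These two limits account for all nonzero complex roots of $f$.

For (3), apply (2) repeatedly to binomials.

For (4), separate the multiple nonzero real roots slightly along the real axis. This preserves a full pattern. ∎

**Lemma 4.** Let $\sigma$ be full of degree $d$. The set $\mathcal U$ of polynomials with pattern $\sigma$ and $m^+$ simple positive roots is open and connected in $\mathbb R^{d+1}$. If $(m^+,N)$ is realizable, then so are $(m^+,N+2),\dots,(m^+,m^-)$.

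*Proof.* Openness is clear. Put $c=m^+$, and map each $f\in\mathcal U$ to its tuple of positive roots in $\Delta=\{0<x_1<\dots<x_c\}$. This map is continuous, and its fibres are convex by Descartes' rule. It is open, because we may write $f=g\prod(x-x_i)$ and vary the $x_i$.

The map is also surjective (cf. [AF]). Choose one exponent in each of the $c+1$ blocks of constant sign. Some nonzero polynomial with these exponents vanishes at $x_1,\dots,x_c$. By Descartes' rule its coefficients are nonzero and alternate, so we may assume that their signs agree with $\sigma$. The sum of these polynomials over all choices of exponents lies in the fibre. Since $\Delta$ is connected, so is $\mathcal U$.

The polynomials with at most $d-2$ distinct complex roots form a semialgebraic set of codimension at least $2$. Removing it leaves $\mathcal U$ connected. Each remaining polynomial has at most one multiple root, and that root is double. Near such a polynomial, the number of negative roots takes either one value or two values differing by $2$. Hence no value of the correct parity between two attained values is skipped. Finally, $m^-$ is attained by Lemma 3(3). ∎

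## 3. Realizing pairs above the threshold

**Proposition 5.** For every full pattern of degree $d$, some pair $(m^+,N)$ with $N=O(\sqrt{d\log(d+1)})$ is realizable.

We construct a monotone family of polynomials, choose a member with little cancellation, and count its zeros by Jensen's formula. The last step is a classical device; compare [BEK].

*Proof.* We may assume that $d$ is large and that $p=m^-\ge1$. Put $L=\log d$. Let $j_1<\dots<j_p$ be the indices $j$ with $\sigma_j=\sigma_{j+1}$. For $|s|\le\frac14$ define
$$\theta_i=j_i+\tfrac12+(-1)^{i-1}s,\qquad Q_s(k)=\prod_{i=1}^p(\theta_i-k),\qquad F_s(x)=\sum_{k=0}^d\binom dkQ_s(k)x^k .$$
The polynomial $F_s=Q_s(x\partial_x)(1+x)^d$ is divisible by $(1+x)^{d-p}$. Thus $\sigma_0F_s(-x)$ has pattern $\sigma$ and $d-p=m^+$ positive roots. By Lemma 3(4), it suffices to find $s$ for which $F_s$ has $O(\sqrt{dL})$ positive roots.

*Monotonicity.* Suppose that exactly $e$ of the $\theta_i$ lie below the integer $k\in[0,d]$. Then $Q_s(k)$ has sign $(-1)^e$, and
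$$(-1)^e\,\partial_s\log|Q_s(k)|=\Big(\frac1{\theta_{e+1}-k}-\frac1{\theta_{e+2}-k}+\cdots\Big)+\Big(\frac1{k-\theta_e}-\frac1{k-\theta_{e-1}}+\cdots\Big).$$
In each bracket the denominators are positive, are at most $d$, and increase in steps of at least $\frac12$. So each nonempty bracket is at least $1/(2d^2)$.

Write $F_s=F_s^+-F_s^-$, separating the positive and negative coefficients. It follows that $\partial_s\log(F_s^+(x)/F_s^-(x))\ge d^{-2}$ for all $x>0$. For fixed $x$, the set of $s$ with $|\log(F_s^+/F_s^-)|\le1/(5d^3)$ therefore has length at most $2/(5d)$. Consequently, given at most $d$ positive test points, there is an $s\in[-\frac14,\frac14]$ such that
$$|F_s(x)|\ge\tanh\Big(\frac1{10d^3}\Big)(F_s^++F_s^-)(x)\ge d^{-4}(F_s^++F_s^-)(x)\tag{1}$$
at all of them.

*Test points.* For each integer $0\le j\le L+5$, divide $[-j-1,-j]$ into $n_j=\lceil\sqrt{de^{-j}/L}\,\rceil$ equal intervals. Use the test points $e^{\pm y}$, where $y$ runs over the midpoints of these intervals. There are $O(\sqrt d)$ test points. Fix $s$ satisfying (1), and drop it from the notation.

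*Growth.* We have $\theta_i\ge i/4$. Only indices with $\theta_i<k/2$ give factors larger than $1$ in $\prod|1-k/\theta_i|$. Hence
$$|Q(k)/Q(0)|\le\max_{b\in\mathbb N}\frac{(4k)^b}{b!}\le e^{4k}.$$
The increasing convex function $M(y)=\log\big((F^++F^-)(e^y)/F(0)\big)$ therefore satisfies
$$0\le M(y)\le de^{y+4}.$$
For $y\le-L-5$ we get $M(y)<\log2$. There the constant term dominates, so $F(e^y)\ne0$.

*Counting zeros.* Let $y$ be the midpoint of one of the intervals, of length $\rho=1/n_j$. Apply Jensen's formula to $F(e^z)/F(0)$ on the disc $|z-y|\le\rho$. By (1) and the convexity of $M$, the number of zeros in the interval is at most
$$\frac1{\log2}\Big(\frac{M(y+\rho)-2M(y)+M(y-\rho)}2+4L\Big).$$
For fixed $j$ the second differences telescope. Their sum is at most $\rho M'(1-j)\le\rho M(2-j)=O(de^{-j}/n_j)$. So the number of roots of $F$ in $(0,1]$ is at most
$$\sum_jO\big(de^{-j}/n_j+n_jL\big)=\sum_jO\big(\sqrt{dL}\,e^{-j/2}+L\big)=O(\sqrt{dL}).$$
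The same growth and counting arguments apply to $\pm x^dF(1/x)$, with the numbers $d-\theta_i$, in increasing order, in place of the $\theta_i$. This handles $[1,\infty)$. ∎

**Proposition 6.** There is an absolute constant $C$ such that, for every pattern, every admissible pair with $\min(N^+,N^-)\ge C\sqrt{rt\log t}$ is realizable.

*Proof.* First let $N^+=m^+$. Decompose $S$ into its runs with $t_i\ge2$ elements and the $r-1$ two-element sets that bridge consecutive runs. On each piece, require the maximal number of positive roots.

By Proposition 5 and Lemma 4, the attainable negative counts on a run form a progression of step $2$. It starts at $O(\sqrt{t_i\log t})$ and ends at the Descartes bound. A bridge contributes its Descartes bound, which is $0$ or $1$. By Lemma 3(2), every admissible $N^-$ above
$$r+O\Big(\sum_i\sqrt{t_i\log t}\Big)=O(\sqrt{rt\log t})$$
is attained.

In general, start with $\{\min S,\max S\}$ and insert the other elements of $S$ in increasing order. Each insertion raises each entry of the Descartes pair by $0$ or $2$. Initially the entries are at most $1$, so by parity they are at most $N^+$ and $N^-$ respectively.

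Stop as soon as the entries are at least $N^+$ and $N^-$. One of these two inequalities is then an equality. After substituting $-x$ for $x$ if necessary, we may assume that it is the first. The current subpattern has at most $t$ terms and at most $r+1$ runs. Apply the first case to it, and then Lemma 3(1). ∎

## 4. A pattern that forces all roots to be real

Put
$$L=\log d,\qquad \ell=\lceil12\sqrt{d/L}\,\rceil,\qquad p=\lfloor d/\ell\rfloor-1,\qquad\theta_j=j\ell-\tfrac12\quad(1\le j\le p).$$
Let $\sigma_k=(-1)^{\#\{j:\,\theta_j<k\}}$ for $0\le k\le d$. The Descartes pair of $\sigma$ is $(p,d-p)$.

**Proposition 7.** For large $d$, every real polynomial with pattern $\sigma$ and $d-p$ negative roots has $p$ positive roots.

It suffices to show that *no such polynomial has a multiple positive root*. Indeed, we may separate the negative roots without moving the others. By Lemma 4, applied after $x\mapsto-x$, the polynomials with pattern $\sigma$ and $d-p$ simple negative roots form a connected set. If multiple positive roots never occur, the number of positive roots is constant on this set. It then equals $p$ by Lemma 3(3).

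So suppose that $F=\sum F_kx^k$ has pattern $\sigma$, has $d-p$ negative roots, and has a multiple positive root. After rescaling,
$$F(1)=F'(1)=0,\qquad\max_k|F_k|=1.\tag{2}$$
We will show that a smoothing of $(F_k)$ is very close to a Gaussian times a sine, and that this contradicts (2). All implied constants are absolute, and all $o(1)$ terms are uniform in $F$.

### Step 1. The coefficients are nearly log-concave

Call an integer $k\in[0,d]$ *regular* if $|k-\theta_j|>\frac12$ for all $j$. We construct a continuous function $H$ on $[0,d]$ with three properties: $H(x)+x^2/d$ is concave; on each interval $[k,k+1]$, $H$ is within $O(1)$ of an affine function; and
$$\log|F_k|\le H(k)+O(L)\ \text{ for all }k,\qquad \log|F_k|=H(k)+O(L)\ \text{ for regular }k.\tag{3}$$

Let $E=\{\frac12,\frac32,\dots,d-\frac12\}\setminus\{\theta_1,\dots,\theta_p\}$. This set marks the sign changes of $F(-x)$, which has $|E|$ positive roots. Put $A_k=|F_k|\prod_{\eta\in E}|k-\eta|$. Let $\hat A$ be the least concave majorant of $k\mapsto\log A_k$ on $[0,d]$.

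We use the operators from Laguerre's proof of Descartes' rule. By Rolle's theorem, $x\partial_x-\eta$ lowers the number of positive roots by at most one. Let $k$ be regular with $0<k<d$, and apply these operators to $F(-x)$ for all $\eta\in E\setminus\{k\pm\frac12\}$. Up to sign, the result is
$$\sum_i\frac{A_i\,x^i}{(i-k)^2-1/4}.$$
This polynomial has a positive root $x$, and its only negative coefficient is at $i=k$. Hence $A_ix^i\le4d^2A_kx^k$ for all $i$, and so $\hat A(k)\le\log A_k+O(L)$. At $k=0$ and $k=d$ we have $\hat A(k)=\log A_k$.

The counting function of $E$ on $[0,d]$ is $(1-1/\ell)u+O(1)$. The function $u\mapsto\log\max(|k-u|,\frac12)$ has sup norm and total variation $O(L)$ on $[0,d]$. Integration by parts gives
$$\sum_{\eta\in E}\log|k-\eta|=(1-1/\ell)\Lambda(k)+O(L),\qquad\text{where }\Lambda(x)=\int_0^d\log|x-u|\,du .$$
Here $\Lambda(x)=x\log x+(d-x)\log(d-x)-d$, so $\Lambda''\ge4/d$. Thus $H=\hat A-(1-1/\ell)\Lambda$ has all three properties.

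### Step 2. The multiple root makes $H$ nearly flat on an interval

Choose $k_1$ with $|F_{k_1}|=1$, and let $\theta$ be a point $\theta_j$ nearest to $k_1$. By (2), $\sum(k-\theta)F_k=0$. The terms from the two sign blocks adjacent to $\theta$ all have the same sign, and the term at $k_1$ has modulus at least $\frac12$. So some $k_2$ outside these blocks has $|F_{k_2}|\ge1/(2d^2)$. Necessarily $|k_2-k_1|\ge\ell/2$.

By (3), $H(k_1)$ and $H(k_2)$ are at least $-O(L)$, and $H\le O(L)$ at regular integers.

Let $x_0$ maximize $H$. Choose $y\in\{k_1,k_2\}$ with $|y-x_0|\ge\ell/4$. There is a regular integer of the form $\alpha x_0+(1-\alpha)y$ with $\frac12\le\alpha\le1$. Concavity then gives $H(x_0)=O(L)$. Subtract the constant $H(x_0)$ from $H$; this preserves (3). We now have
$$H(x)\le-(x-x_0)^2/d\ \text{ on }[0,d],\qquad H\ge-O(L)\ \text{ on }I,\tag{4}$$
where $I\subset[0,d]$ is an interval of length $\ell/4$ with endpoint $x_0$.

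### Step 3. Gaussian smoothing

Put $V=d^{0.9}$ and $R=\sqrt V L$, so that $R=o(\ell)$ and $\ell=o(V)$. For real $z$ define
$$\Phi(z)=\sum_kF_ke^{-(z-k)^2/(2V)},\qquad G(z)=\max_{0\le x\le d}\Big(H(x)-\frac{(x-z)^2}{2V}\Big).$$
Let $\nu(z)$ be the maximizing point. As the proximal map of a convex function, $\nu$ is nondecreasing and $1$-Lipschitz. It tends to $0$ as $z\to-\infty$ and to $d$ as $z\to+\infty$.

By (3) and concavity, the $k$th term of $\Phi(z)$ has modulus at most
$$d^{O(1)}\exp\big(G(z)-(k-\nu(z))^2/(2V)\big).$$
By (4), $G(z)\le-(z-x_0)^2/(d+2V)$. Hence
$$|\Phi(z)|\le d^{O(1)}e^{-(z-x_0)^2/(2d)}\qquad(z\in\mathbb R).\tag{5}$$
For $z\in I$ we have $H(z)\le G(z)\le-(\nu(z)-z)^2/(2V)$. Therefore
$$G(z)=O(L),\qquad\nu(z)=z+O(R)\qquad(z\in I).\tag{6}$$

Call $z$ *safe* if $|\nu(z)-\theta_j|\ge R$ for all $j$. For safe $z$, the terms with $|k-\nu(z)|<R$ all have sign $(-1)^{\#\{j:\,\theta_j<\nu(z)\}}$. By Step 1, one of them, with $k=\lfloor\nu(z)\rfloor$ or $k=\lceil\nu(z)\rceil$, has modulus at least $d^{-O(1)}e^{G(z)}$. The terms with $|k-\nu(z)|\ge R$ have total modulus at most $d^{O(1)}e^{G(z)-L^2/2}$. So for safe $z$, the value $\Phi(z)$ has the sign just stated, and
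$$\log|\Phi(z)|=G(z)+O(L),\qquad z+V\frac{\Phi'(z)}{\Phi(z)}=\nu(z)+O(R).\tag{7}$$
The second formula holds because its left side is the mean of $k$, weighted by the terms of $\Phi(z)$.

By these signs, $\Phi$ has real zeros $a_1<\dots<a_p$ with
$$|\nu(a_j)-\theta_j|\le R,\qquad a_{j+1}-a_j\ge\ell-2R\ge\ell/2.\tag{8}$$

Now $\Phi(z)=e^{-z^2/(2V)}\tilde F(e^{z/V})$, where $\tilde F=\sum F_ke^{-k^2/(2V)}x^k$. A classical argument of Laguerre shows that $\tilde F$ has at least $d-p$ negative roots. Indeed, for $0<|\alpha|<1/d$, the function $e^{y/\alpha}F(-e^y)$ tends to $0$ at one end of $\mathbb R$. By Rolle's theorem, multiplying each $F_k$ by $1+\alpha k$ does not reduce the number of negative roots. Iterating, the same holds for the multiplier $(1-k^2/(2Vb))^b$ for large integers $b$. Let $b\to\infty$.

We have thus found all $d$ roots of $\tilde F$. For some real numbers $b_i$,
$$\Phi(z)=\mathrm{const}\cdot e^{-z^2/(2V)}\prod_{j=1}^p\big(e^{z/V}-e^{a_j/V}\big)\prod_{i=1}^{d-p}\big(e^{z/V}+e^{b_i/V}\big).\tag{9}$$

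### Step 4. The zeros near $x_0$ are almost equally spaced

Let $U(z)=\sum_i(1+e^{(b_i-z)/V})^{-1}$. Then $U'>0$ and $|U''|\le U'/V$. We claim that
$$U(z)=(1-1/\ell)\,\nu(z)+O(R)\qquad(z\in\mathbb R).\tag{10}$$

By (9),
$$z+V\frac{\Phi'(z)}{\Phi(z)}=U(z)+\sum_j\frac1{1-e^{(a_j-z)/V}}.$$
Suppose first that $|\nu(z)-\theta_j|\ge2R$ for all $j$. Then $|z-a_j|\ge R$ for all $j$. We have $(1-e^{-w})^{-1}=\mathbf 1_{w>0}+O(1/|w|)$. So by (8) the last sum equals
$$\#\{j:a_j<z\}+O(V/R+VL/\ell)=\nu(z)/\ell+O(R).$$
Together with (7), this proves (10) for such $z$. Every other $z$ lies between two such points, at which $\nu=\theta_j\pm2R$ for some $j$. Since $U$ and $\nu$ are monotone, (10) holds everywhere.

For $|z-x_0|\le V$ we have $U'(z)=U'(x_0)\big(1+O(|z-x_0|/V)\big)$. By (6) and (10), $U$ increases by $(1+o(1))\ell/4$ across $I$. Hence
$$\kappa:=U'(x_0)/(1-1/\ell)=1+o(1).$$
Put $n=\lfloor d^{0.05}\rfloor$, and note that $(n\ell)^2/V=O(R)$ and $\nu(x_0)=x_0$. Taylor's formula for $U$ and (10) give
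$$\nu(z)=x_0+\kappa(z-x_0)+O(R)\qquad(|z-x_0|\le2n\ell).\tag{11}$$

Since $0\le\nu\le d$, it follows that $x_0$ has distance at least $\frac32n\ell$ from both $0$ and $d$. Let $\theta_{j_0}$ be nearest to $x_0$. Then the indices $j_0-n,\dots,j_0+n$ lie in $[1,p]$. By (8) and the monotonicity of $\nu$, the corresponding zeros lie in the range of (11). Therefore
$$a_{j_0+i}=a+ih+O(R)\quad(|i|\le n),\qquad\text{where } h=\frac\ell\kappa,\quad a=x_0+\frac{\theta_{j_0}-x_0}\kappa.\tag{12}$$

### Step 5. $\Phi$ is nearly a Gaussian times a sine

Put $D=\sqrt d\,L$, and work in the window $|z-x_0|\le D$. There $y=(z-a)/h$ is $O(L^{3/2})$. Define
$$\Pi(z)=\prod_{|i|\le n}(z-a_{j_0+i})=h^{2n+1}\prod_{|i|\le n}(y-i-e_i).$$
By (12), $e_i=O(R/\ell)=O(d^{-0.05}L^{3/2})$.

Let $i_0$ be an integer nearest to $y$. Deleting the $e_i$ with $i\ne i_0$ changes the product by a factor $1+O(LR/\ell)$. Euler's product formula gives
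$$\prod_{|i|\le n}(y-i)=\frac{(-1)^n(n!)^2}{\pi}\,\sin(\pi y)\,\big(1+O(y^2/n)\big).$$
Since $\sin(\pi y)/(y-i_0)$ is bounded, we obtain
$$\Pi(z)=\mathrm{const}\cdot\big(\sin\pi y+O(d^{-0.05}L^3)\big).$$

Next, put $w_j=(z-a_j)/(2V)$. By (9), $\log|\Phi/\Pi|$ is a quadratic polynomial plus
$$\sum_i\log\cosh\frac{z-b_i}{2V}+\sum_j\log\frac{\sinh w_j}{w_j}+\sum_{|j-j_0|>n}\log|z-a_j| .$$
The functions $\log\cosh w$ and $\log(\sinh w/w)$ have bounded third derivatives on $\mathbb R$. In the last sum, (8) gives $|z-a_j|\ge|j-j_0|\ell/4$. So $\Phi/\Pi$ has no zero in the window, and there
$$(\log|\Phi/\Pi|)'''=O\big(d/V^3+n^{-2}\ell^{-3}\big).$$
Multiplied by $D^3$, this bound is $O(d^{-0.1}L^{5})$. Hence there is a real polynomial $q$ of degree at most $2$ such that, with a fixed sign,
$$\Phi(z)=\pm e^{q(z)}\Big(\sin\frac{\pi(z-a)}h+O(d^{-0.04})\Big)\qquad(|z-x_0|\le D).\tag{13}$$

We now estimate $q$. The interval $I$ contains an interval $I'$ of length $\ell/20$ whose distance from every $\theta_j$ is at least $\ell/20$. By (6) its points are safe, so (6) and (7) give $\log|\Phi|=O(L)$ on $I'$. The nearby zeros of the sine in (13) have the form $\theta_j+o(\ell)$, so the sine is bounded away from $0$ on $I'$. Thus $q=O(L)$ on $I'$, and consequently $q''=O(L/\ell^2)$.

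Choose points $z_\pm=x_0\pm D/2+O(\ell)$ at which the sine has modulus $1$. By (5) and (13), $q(z_\pm)\le-(\frac18-o(1))L^2$. At a point $z_1\in I'$, the value $q(z_1)$ exceeds the chord over $[z_-,z_+]$ by
$$-\tfrac12q''\cdot(z_+-z_1)(z_1-z_-)=-(\tfrac18+o(1))\,q''\,dL^2.$$
This excess is at least $(\frac18-o(1))L^2$, so $-q''\ge(1-o(1))/d$. We conclude that
$$q(z)=q_0-\frac{(z-z_0)^2}{2W^2},$$
where
$$z_-<z_0<z_+,\qquad q_0\ge-O(L),\qquad c\,\ell^2/L\le W^2\le(1+o(1))\,d\tag{14}$$
for an absolute constant $c>0$.

### Step 6. The contradiction

By (2),
$$\int_{\mathbb R}\Phi(z)\,dz=\sqrt{2\pi V}\,F(1)=0,\qquad\int_{\mathbb R}z\,\Phi(z)\,dz=\sqrt{2\pi V}\,F'(1)=0 .$$
Insert (13) into $\int\Phi=0$ and $\int(z-z_0)\Phi=0$, and divide by $We^{q_0}$ and $W^2e^{q_0}$ respectively. By (5) and (14), the contributions of both $\Phi$ and $e^q$ from outside the window are smaller than every fixed power of $1/d$.

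Put $\lambda=\pi W/h$ and $\varphi=\pi(z_0-a)/h$. Evaluating the two Gaussian integrals gives
$$e^{-\lambda^2/2}\sin\varphi=O(d^{-0.04}),\qquad\lambda e^{-\lambda^2/2}\cos\varphi=O(d^{-0.04}).$$
By (14) and the choice of $\ell$, we have $1/\lambda=O(\sqrt L)$ and
$$\lambda^2/2\le\big(\pi^2/288+o(1)\big)L\le0.035\,L .$$
So $\sin\varphi$ and $\cos\varphi$ are both $O(d^{-0.005}\sqrt L)$. This is impossible for large $d$, and Proposition 7 is proved. ∎

## 5. Valued fields, and proofs of the main results

**Lemma 8.** Let $P$ be a signed tropical polynomial.

1. Any family of realizable pairs, one for each corner, is the family of counts of a lift.
2. If $\sigma_\gamma$ is full, the counts of any lift at $\gamma$ are realizable for $\sigma_\gamma$.

*Proof.* The valuation ring contains $\mathbb Q$, the residue field $\bar K$ is real closed [EP, Theorem 4.3.7], and reduction preserves the signs of units. The valuation extends to $K(i)$ by $z\mapsto\operatorname{val}|z|$, with residue field $\bar K(i)$.

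Let $f$ be a lift and $\gamma$ a corner. Choose $\xi,\mu>0$ in $K$ with valuations $\gamma$ and $\max_k(w_k+k\gamma)$. Then $f(\xi X)/\mu$ has coefficients in the valuation ring, and its reduction $g$ has pattern $\sigma_\gamma$.

Let $B=\prod(X-\alpha/\xi)$, where $\alpha$ runs over the roots of $f$ in $K(i)$ of valuation $\gamma$. These roots are permuted by conjugation, so $B\in K[X]$. Splitting $f$ into linear factors shows that
$$g=\mathrm{const}\cdot X^e\bar B\quad\text{for some }e\ge0.\tag{15}$$

(2) If $\sigma_\gamma$ is full, (15) shows that all coefficients of $B$ are units and that $\pm X^eB$ has pattern $\sigma_\gamma$. This polynomial has $N_\gamma^+$ positive and $N_\gamma^-$ negative roots. By Tarski's transfer principle, a real polynomial with the same pattern and counts exists. Apply Lemma 3(4).

(1) Suppose that the nonzero roots of $g$ in $\bar K$ are simple. Each of them is the residue of exactly one root of $B$. That root is fixed by conjugation, so it lies in $K$. Hence the counts of $f$ at $\gamma$ are the root counts of $g$ in $\bar K$.

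Let $\gamma_1<\dots<\gamma_s$ be the corners. Choose realizing polynomials $g_1,\dots,g_s$. By openness we may take them in $\mathbb Q[X]$, and they then have the same root counts in $\bar K$ as in $\mathbb R$. The largest exponent of $g_j$ is the smallest exponent of $g_{j+1}$.

Choose $\xi_j>0$ of valuation $\gamma_j$, and $\mu_1>0$ of valuation $\max_k(w_k+k\gamma_1)$. Define $\mu_2,\dots,\mu_s>0$ successively so that consecutive polynomials $\mu_jg_j(X/\xi_j)$ agree at their common exponent. By induction, their coefficients have the signs and valuations prescribed by $P$.

Use these coefficients, and lift the remaining coefficients of $P$ arbitrarily. For the resulting lift $f$, the polynomial $f(\xi_jX)/\mu_j$ reduces to $g_j$ for every $j$. ∎

**Proof of Theorem 1.** Part (a) follows from Proposition 6, Lemma 3(3) and Lemma 8(1). Part (b) follows from Proposition 7 and Lemma 8(2). Part (c) is Lemma 8. ∎

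**Proof of Corollary 2.** Proposition 6 with $r=1$ gives $\tau(d)=O(\sqrt{d\log d})$. By Proposition 7, the admissible pair $(p-2,d-p)$ is not realizable for the pattern of Section 4. Hence $\tau(d)\ge(\frac1{12}-o(1))\sqrt{d\log d}$.

There are $2^d$ full patterns of degree $d$ with positive leading sign. Each has at least $m^+m^-/4$ admissible pairs, and the mean of $m^+m^-$ over these patterns is $d(d-1)/4$. So there are at least $2^d\,d(d-1)/16$ couples. At most $2^{d+1}(\tau(d)+1)(d+1)$ of them are not realizable. The ratio of these two numbers is $O(\sqrt{(\log d)/d})$. ∎

## References

[AF] A. Albouy, Y. Fu, *Some remarks about Descartes' rule of signs*, Elem. Math. 69 (2014), 186–194.

[AGT] M. Akian, S. Gaubert, H. Tavakolipour, *Factorization of polynomials over the symmetrized tropical semiring and Descartes' rule of sign over ordered valued fields*, J. Pure Appl. Algebra 229 (2025), 108055; arXiv:2301.05483.

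[BEK] P. Borwein, T. Erdélyi, G. Kós, *Littlewood-type problems on $[0,1]$*, Proc. London Math. Soc. 79 (1999), 22–46.

[BL] M. Baker, O. Lorscheid, *Descartes' rule of signs, Newton polygons, and polynomials over hyperfields*, J. Algebra 569 (2021), 416–441.

[CGK] H. Cheriha, Y. Gati, V. P. Kostov, *A non-realization theorem in the context of Descartes' rule of signs*, arXiv:1911.12255.

[EP] A. J. Engler, A. Prestel, *Valued Fields*, Springer, 2005.

[FKS] J. Forsgård, V. P. Kostov, B. Shapiro, *Could René Descartes have known this?*, Exp. Math. 24 (2015), 438–448; arXiv:1501.00856.

[Gr] D. J. Grabiner, *Descartes' rule of signs: another construction*, Amer. Math. Monthly 106 (1999), 854–856.

[Gu] T. Gunn, *A Newton polygon rule for formally-real valued fields and multiplicities over the signed tropical hyperfield*, arXiv:1911.12274.

[K1] V. P. Kostov, *Polynomials, sign patterns and Descartes' rule of signs*, arXiv:1708.05530.

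[K2] V. P. Kostov, *Three realization problems about univariate polynomials*, arXiv:2601.10529.

[KS] V. P. Kostov, B. Shapiro, *New aspects of Descartes' rule of signs*, arXiv:1901.06793.
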